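\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fr}{\mathrm f}
\newcommand{\wi}{\mathrm w}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}

\title{A Duality Approach to the Critical Temperature\\ of Planar Random-Bond Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the critical temperature of the Ising, Potts and random-cluster models on the square lattice with quenched i.i.d.\ ferromagnetic couplings. No relation is assumed between the law of the couplings and its Kramers--Wannier dual. We prove that the critical point solves an explicit one-bond equation containing a single parameter, and we confine this parameter to an explicit interval. For the Ising model this locates the critical temperature to within $3\%$ for every distribution of the couplings. For the bond-diluted model it places the whole phase boundary between two nearby elementary curves, one of which is the annealed critical curve. For weak disorder the bounds become sharp enough to decide Nishimori's 1979 conjecture on the exact transition point. The conjectured formula is false, although for the Ising model it is always correct to within a factor $3/(2\sqrt2)$.
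\end{abstract}

\section{Introduction and preliminaries}

The random-bond $q$-state Potts ferromagnet on $\Z^2$ has the Hamiltonian
\[
H(\sigma)=-\sum_{e=xy}J_e\,\mathbf 1\{\sigma_x=\sigma_y\},\qquad \sigma_x\in\{1,\dots,q\},
\]
where the $J_e$ are independent copies of a random variable $J\in[0,\infty)$. The Ising model with Hamiltonian $-\sum J_e\sigma_x\sigma_y$ is the case $q=2$, with $J$ replaced by $2J$. We always assume that $\PP(J>0)>1/2$, since otherwise the nonzero couplings do not percolate.

We work with the random-cluster representation, which is defined for every real $q\ge1$. On a finite graph $G=(V,E)$ with edge weights $v=(v_e)\in[0,\infty)^E$ it is the measure
\begin{equation}\label{FK}
\phi_{G,v}(\omega)=\frac1{Z_{G,v}}\,q^{k(\omega)}\prod_{e\in E}v_e^{\omega_e},\qquad \omega\in\{0,1\}^E,
\end{equation}
where $k(\omega)$ is the number of open clusters. On the box $\Lambda_n=[-n,n]^2\cap\Z^2$ we write $\phi^\fr_{n,v}$ for the free measure and $\phi^\wi_{n,v}$ for the wired one, in which the vertices of $\partial\Lambda_n$ are identified. Their limits as $n\to\infty$ are $\phi^\fr_v$ and $\phi^\wi_v$. When the weights are i.i.d.\ with law $\mu$, the averages of these measures over $v$ are denoted by $\Phi_{G,\mu}$, $\Phi^\wi_{n,\mu}$, $\Phi^\wi_\mu$, and so on. Put
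\[
\theta(\mu)=\Phi^\wi_\mu(0\leftrightarrow\infty),\qquad \beta_c=\inf\{\beta>0\colon\theta(\mu_\beta)>0\},
\]
where $\mu_\beta$ is the law of $e^{\beta J}-1$. For integer $q\ge2$, $\theta(\mu_\beta)$ is the quenched spontaneous magnetization at inverse temperature $\beta$. We refer to \cite{Grimmett} for the random-cluster model and to \cite[Section~9]{GHM} for its disordered version.

The problem of locating $\beta_c$ has been studied since the 1970s. Planar duality replaces each weight $v$ by $q/v$. For constant couplings the critical point is the fixed point $v=\sqrt q$, as proved by Onsager \cite{Onsager} for $q=2$ and by Beffara and Duminil-Copin \cite{BDC} for all $q\ge1$. Fisch \cite{Fisch} and Kinzel and Domany \cite{KD} observed that duality also identifies the transition, provided that it is unique, when some $\mu_\beta$ is invariant under $v\mapsto q/v$. Rigorous results at such self-dual points are due to Chayes and Shtengel \cite{CS}. This symmetry is exceptional. It fails, for instance, for the bond-diluted model, in which $J\in\{0,1\}$.

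For general laws, Nishimori \cite{Nishimori} combined duality with the replica method and conjectured that the exact transition point of the Ising ferromagnet is the root $\beta_{\rm N}$ of
\begin{equation}\label{Nish}
\E\log\frac{\sqrt q\,e^{\beta J}}{e^{\beta J}+q-1}=0
\end{equation}
with $q=2$. Later nonrigorous work \cite{AS,Ohzeki} indicates that equations of this kind are accurate but not exact. Another well-known approximation is the critical point of the annealed model of Thorpe and Beeman \cite{TB}, in which the bonds are thermalized at fixed concentrations.

The rigorous bounds known to us are much cruder. They compare the disordered model either with Bernoulli percolation or with a homogeneous model; see Bergstresser \cite{Berg} and Aizenman, Chayes, Chayes and Newman \cite{ACCN}. An inequality between quenched and annealed correlations is given in \cite{Schwartz}. The recent preprint \cite{OpenAI} treats the scaling limit of interfaces at $\beta_c$ for weak disorder, and is not used here.

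The goal of this paper is to make duality an effective tool when the disorder is not self-dual. We compare the disordered model \emph{with its own dual}. It turns out that one of the two averaged measures stochastically dominates the other as soon as a one-parameter family of one-bond averages has constant sign.

To state the result, put
\begin{equation}\label{fs}
X_\beta=\log\frac{e^{\beta J}-1}{\sqrt q}\in[-\infty,\infty),\qquad
f_s(x)=\frac{\sinh x}{s+\cosh x},\qquad s_q=\frac{1+q}{2\sqrt q},
\end{equation}
where $s\ge1$ and $f_s(-\infty)=-1$. The function $\beta\mapsto\E f_s(X_\beta)$ is continuous and increases strictly from $-1$ to $2\PP(J>0)-1>0$. We denote its unique zero by $b(s)$:
\begin{equation}\label{bs}
\E f_s\big(X_{b(s)}\big)=0 .
\end{equation}

\begin{Theorem}\label{main}
For every $q\ge1$ and every law of $J$ as above, there exists $s\in[1,s_q]$ such that $\beta_c=b(s)$. Equivalently,
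\[
\min_{1\le s\le s_q}b(s)\le\beta_c\le\max_{1\le s\le s_q}b(s).
\]
\end{Theorem}

For the Ising model $s_2=3/(2\sqrt2)=1.0606\ldots$, so there is little room for $s$.

\begin{Corollary}\label{three}
For every $q\ge1$ and every law of $J$,
\[
s_q^{-1/2}\le\frac{\beta_c}{b(\sqrt{s_q})}\le s_q^{1/2}.
\]
For the Ising model $s_2^{1/2}=(9/8)^{1/4}<1.03$. Moreover, if $q>1$, then $s_q^{-1}\le\beta_c/\beta_{\rm N}\le s_q$.
\end{Corollary}

\begin{Corollary}\label{two}
Let $J=J_1$ with probability $p\in(0,1)$ and $J=J_0$ otherwise, where $0\le J_0<J_1$. Then $b(1)\le\beta_c\le b(s_q)$ if $p\ge1/2$, and $b(s_q)\le\beta_c\le b(1)$ if $p\le1/2$. In particular, for the bond-diluted model, where $J_0=0$ and $p>1/2$,
\begin{equation}\label{dilute}
\frac{\sqrt q}{2p-1}\le e^{\beta_cJ_1}-1\le
\frac{(1-p)(1+q)+\sqrt{(1-p)^2(1+q)^2+4q(2p-1)}}{2(2p-1)} .
\end{equation}
\end{Corollary}

For $q=2$ the number $b(1)$ is the annealed critical point of \cite{TB}. To illustrate \eqref{dilute}, consider the diluted Ising model with unit couplings, whose critical temperature is $T_c=2/\log(1+v)$ in terms of the critical weight $v$. The comparisons with percolation and with the homogeneous model give
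\[
\sqrt2-1\le\frac{pv}{v+2}\le\frac12\le\frac{pv}{v+1}\le2-\sqrt2 .
\]
The resulting intervals for $T_c$, rounded outwards, are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$p$&$0.9$&$0.8$&$0.7$&$0.6$\\ \hline
these comparisons&$[1.900,2.010]$&$[1.517,1.745]$&$[1.116,1.470]$&$[0.834,1.117]$\\
bounds \eqref{dilute}&$[1.956,1.965]$&$[1.637,1.652]$&$[1.305,1.323]$&$[0.941,0.958]$
\end{tabular}
\end{center}

When the disorder is weak, the interval for $s$ shrinks to the point $1$.

\begin{Theorem}\label{weak}
Let $1<q\le4$ and $J=1+\delta Y$, where $|Y|\le1$ and $\E Y=0$. As $\delta\downarrow0$,
\[
\beta_c=b(1)+o\big(\delta^3\big),
\]
and for $q=2$ the error is $O(\delta^5\log^2\delta)$. Furthermore, with $\beta_0=\log(1+\sqrt q)$,
\begin{equation}\label{gap}
\beta_c-\beta_{\rm N}=\frac{(\sqrt q-1)^2}{12q}\,\beta_0^3\,\E\big[Y^3\big]\,\delta^3+o\big(\delta^3\big).
\end{equation}
In particular, if $\E[Y^3]\neq0$, then Nishimori's conjecture fails for all sufficiently small $\delta>0$.
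\end{Theorem}

\begin{Remark}
If $X_\beta$ and $-X_\beta$ have the same law for some $\beta$, then $b(s)=\beta$ for all $s$. Theorem~\ref{main} then gives the self-dual formula of \cite{Fisch,KD}, with no assumption on the uniqueness of the transition. For a general law we do not determine $s$, and hence we do not obtain an exact value of $\beta_c$.
\end{Remark}

\subsection{Outline}
In Section~\ref{sec:comp} we prove the comparison between a law and its dual. Section~\ref{sec:sharp} contains a sharp threshold inequality for the averaged measure on the torus. In Section~\ref{sec:dom} we show that a law which dominates its dual is at least critical. Theorem~\ref{main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{weak} in Section~\ref{sec:weak}. Section~\ref{sec:open} lists some questions which are left open.

\section{Comparison of a law with its dual}\label{sec:comp}

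We will use the following standard properties of \eqref{FK} for $q\ge1$; see \cite[Chapters 3, 4 and 6]{Grimmett} and, for nonconstant weights, \cite{CS,Wouts}. Let $\T_N=(\Z/N\Z)^2$.
\begin{itemize}\itemsep=0pt
\item \textbf{P1}\quad The measure $\phi_{G,v}$ is positively associated (FKG). The conditional probability of an increasing event, given the states of some edges, is increasing in these states and in $v$.
\item \textbf{P2}\quad The restriction to $\Lambda_n$ of the measure on a larger box, on $\Z^2$, or on $\T_N$ with $N>2n+1$, lies stochastically between $\phi^\fr_{n,v}$ and $\phi^\wi_{n,v}$.
\item \textbf{P3}\quad Let $\omega^*_{e^*}=1-\omega_e$ be the dual configuration. If all weights are positive and $\omega$ has law $\phi^\wi_v$, then $\omega^*$ has law $\phi^\fr_{q/v}$.
\end{itemize}
By \textbf{P1} and Harris' inequality for the i.i.d.\ weights, $\Phi_{G,\mu}$ is positively associated as well.

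\subsection{The one-edge formula}

\begin{Lemma}\label{edge}
Let $e$ be an edge of $G$ and let $A$ be an increasing event. Then
\begin{equation}\label{oneedge}
\phi_{G,v}(\omega_e=1)=\frac{v_e}{v_e+g_e},\qquad
\phi_{G,v}(A)=a_e+\frac{v_e}{v_e+g_e}\,I_e,
\end{equation}
where $a_e$, $I_e\ge0$ and $g_e\in[1,q]$ do not depend on $v_e$. The number $g_e$ does not depend on $A$ and is nonincreasing in the other weights. For any $v_e>0$,
\[
I_e=\phi_{G,v}(A\mid\omega_e=1)-\phi_{G,v}(A\mid\omega_e=0).
\]
\end{Lemma}

\begin{proof}
Split the partition function according to the value of $\omega_e$ as $Z_{G,v}=Z_0+v_eZ_1$, and put $g_e=Z_0/Z_1$. The two conditional measures given $\omega_e$ do not depend on $v_e$. This gives \eqref{oneedge} with $a_e=\phi_{G,v}(A\mid\omega_e=0)$, and $I_e\ge0$ by \textbf{P1}. Opening $e=xy$ leaves $k(\omega)$ unchanged if $x$ and $y$ are already connected, and lowers it by one otherwise. Hence
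\[
\frac1{g_e}=\frac1q+\Big(1-\frac1q\Big)\phi_{G\setminus e,v}(x\leftrightarrow y),
\]
which proves the assertions about $g_e$.
\end{proof}

For a law $\mu$ on $[0,\infty)$ define
\[
m_\mu(g)=\int\frac{v}{v+g}\,\mu({\rm d}v),\qquad g>0 .
\]
Averaging over one coupling at a time is the device used in \cite{ACCN} to compare with percolation. We apply it to two disordered models.

\begin{Lemma}\label{compare}
If $m_\mu\ge m_\nu$ on $[1,q]$, then $\Phi_{G,\mu}(A)\ge\Phi_{G,\nu}(A)$ for every finite graph $G$ and every increasing event $A$, and $\theta(\mu)\ge\theta(\nu)$. For a given $G$, it is enough that $m_\mu\ge m_\nu$ at all the values taken by the $g_e$ when the weights lie in $\operatorname{supp}\mu\cup\operatorname{supp}\nu$.
\end{Lemma}

\begin{proof}
Change the laws of the independent weights from $\nu$ to $\mu$, one edge at a time. At the step which concerns $e$, condition on all the other weights. By \eqref{oneedge}, the conditional mean of $\phi_{G,v}(A)$ changes by
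\[
\big(m_\mu(g_e)-m_\nu(g_e)\big)I_e\ge0 .
\]
To compare $\theta(\mu)$ with $\theta(\nu)$, apply this to the wired box $\Lambda_n$ and the event $\{0\leftrightarrow\partial\Lambda_r\}$, and let first $n$ and then $r$ tend to infinity.
\end{proof}

\subsection{The dual law}

We call a law \emph{elliptic} if it is supported in
\[
K_\ell=\big[\sqrt q\,e^{-\ell},\sqrt q\,e^{\ell}\big]
\]
for some $\ell<\infty$. If $v$ has law $\mu$, we write $\mu^{(t)}$ for the law of $e^tv$ and, when $\mu$ is elliptic, $\tilde\mu$ for the law of $q/v$. Define
\[
F_\mu(s)=\int f_s\big(\log(v/\sqrt q)\big)\,\mu({\rm d}v).
\]
Thus $F_{\mu_\beta}(s)=\E f_s(X_\beta)$ and $F_{\tilde\mu}=-F_\mu$. For $v=\sqrt q\,e^x$ and $g=\sqrt q\,e^u$ we have
\begin{equation}\label{ident}
\frac v{v+g}+\frac v{v+q/g}-1=\frac{v^2-q}{v^2+(g+q/g)v+q}=f_{\cosh u}(x).
\end{equation}
Since $m_{\tilde\nu}(g)=1-m_\nu(q/g)$, it follows that
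\begin{equation}\label{key}
m_\nu(g)-m_{\tilde\nu}(g)=F_\nu(\cosh u),\qquad g=\sqrt q\,e^u .
\end{equation}

We say that an elliptic law $\nu$ \emph{dominates its dual} if, for all sufficiently large $N$,
\[
\Phi_{\T_N,\nu}(A)\ge\Phi_{\T_N,\tilde\nu}(A)\qquad\text{for every increasing event }A .
\]
As $g$ runs over $[1,q]$, the number $\cosh u$ runs over $[1,s_q]$. Lemma~\ref{compare} and \eqref{key} therefore give the following criterion.

\begin{Corollary}\label{crit}
If $\nu$ is elliptic and $F_\nu\ge0$ on $[1,s_q]$, then $\nu$ dominates its dual.
\end{Corollary}

\section{A sharp threshold inequality for the averaged measure}\label{sec:sharp}

The sharp threshold theorem of Graham and Grimmett \cite{GG} concerns monotonic measures with a transitive symmetry. The quenched measure has no symmetry, while for the averaged measure we only know positive association. We adapt their argument by treating the weights as additional coordinates.

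For an increasing Borel set $B\subset[0,1]^m$, let $\Inf_j$ be the probability, under Lebesgue measure, that changing the $j$-th coordinate from $0$ to $1$ changes $\mathbf 1_B$. We use the influence inequality of Bourgain, Kahn, Kalai, Katznelson and Linial \cite{BKKKL} in the following form; see \cite{FK} and \cite[Section~4.5]{GrimmettPG}. There is an absolute constant $c_0>0$ such that, if $B$ has measure $P\in(0,1)$, then
\begin{equation}\label{BK}
\sum_j\Inf_j\ge c_0\,P(1-P)\log\frac1{2\max_j\Inf_j}.
\end{equation}

\begin{Proposition}\label{sharp}
Let $A$ be an increasing, translation invariant event on $\T_N$, $N\ge3$, and let $P(t)=\Phi_{\T_N,\nu^{(t)}}(A)$. If $\nu^{(t)}$ is supported in $K_\ell$, then
\[
P'(t)\ge c\,P(t)\big(1-P(t)\big)\log N,
\]
where $c>0$ depends only on $q$ and $\ell$.
\end{Proposition}

\begin{proof}
We may assume that $P=P(t)\in(0,1)$. Write $\phi=\phi_{\T_N,v}$, let $\E$ be the average over i.i.d.\ weights of law $\nu^{(t)}$, and put
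\[
\mathcal I=\sum_e\E I_e,\qquad \kappa=\frac1{1+\sqrt q\,e^\ell}.
\]
Every conditional probability that an edge is open, given the states of other edges, lies in $[\kappa,1-\kappa]$. Since $\Cov_\phi(\mathbf 1_A,\omega_e)=\phi(\omega_e=1)\phi(\omega_e=0)I_e$, we get
\begin{equation}\label{cov}
\frac\kappa2\,I_e\le\Cov_\phi(\mathbf 1_A,\omega_e)\le\frac14\,I_e,\qquad
P'(t)=\sum_e\E\Cov_\phi(\mathbf 1_A,\omega_e)\ge\frac\kappa2\,\mathcal I .
\end{equation}

Order the edges and take independent uniform variables $V_e,U_e\in[0,1]$. Let $v_e=Q(V_e)$, where $Q\colon[0,1]\to K_\ell$ is a nondecreasing quantile function of $\nu^{(t)}$. Define $\omega$ edge by edge, by setting
\[
\omega_e=\mathbf 1\{U_e>1-\pi_e\},\qquad \pi_e=\phi(\omega_e=1\mid\omega_{<e}).
\]
Given $v$, the configuration $\omega$ has law $\phi$. By \textbf{P1} and induction, $\omega$ is increasing in all the $V_e$ and $U_e$. Hence $B=\{\omega\in A\}$ is an increasing set of measure $P$. We now bound its influences.

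The influence of $V_e$ is the mean increment of $\phi(A)$ when $v_e$ goes from $Q(0)$ to $Q(1)$. By \eqref{oneedge} it is at most $\E I_e$.

The influence of $U_e$ equals $\E\phi[\Delta_e]$, where
\[
\Delta_e=\phi(A\mid\omega_{<e},\omega_e=1)-\phi(A\mid\omega_{<e},\omega_e=0)\ge0 .
\]
Conditioning on $\omega_{<e}$ gives
\[
\Cov_\phi(\mathbf 1_A,\omega_e)=\phi\big[\pi_e(1-\pi_e)\Delta_e\big]+\Cov_\phi\big(\phi(A\mid\omega_{<e}),\pi_e\big).
\]
The last covariance is nonnegative by \textbf{P1}, since both of its arguments are increasing functions of $\omega$. As $\pi_e(1-\pi_e)\ge\kappa/2$, we conclude from \eqref{cov} that $\phi[\Delta_e]\le I_e/\kappa$.

The sum of all the influences is therefore at most $2\mathcal I/\kappa$. The \emph{averaged} quantity $\E I_e$ is the same for the $N^2$ translates of $e$, so every single influence is at most $\mathcal I/(\kappa N^2)$. If $\mathcal I\ge\kappa N/2$, the proposition follows at once from \eqref{cov}. Otherwise every influence is at most $1/(2N)$, and \eqref{BK} gives $2\mathcal I/\kappa\ge c_0P(1-P)\log N$. We conclude again by \eqref{cov}.
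\end{proof}

\section{Analysis of the laws which dominate their duals}\label{sec:dom}

In this section we prove the following statement.

\begin{Proposition}\label{perc}
If an elliptic law $\nu$ dominates its dual, then for every $t>0$
\[
\theta\big(\nu^{(t)}\big)>0\qquad\text{and}\qquad\theta\big(\tilde\nu^{(-t)}\big)=0 .
\]
\end{Proposition}

We follow the scheme of Beffara and Duminil-Copin \cite{BDC}, with the symmetrization on the torus of Bollob\'as and Riordan \cite{BR}. The box-crossing argument of \cite{BDC} uses both symmetry and the domain Markov property, and the averaged measure lacks the latter \cite{Wouts}. We replace that argument by a theorem of K\"ohler-Schindler and Tassion \cite[Theorem~1]{KST}.

Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right by an open path. Their theorem states that for each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that
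\begin{equation}\label{RSW}
\mathbf P\big(\mathcal C(\rho n,n)\big)\ge\psi_\rho\big(\mathbf P(\mathcal C(n,\rho n))\big),\qquad n\ge1,
\end{equation}
for every positively associated bond percolation measure $\mathbf P$ which is invariant under the symmetries of $\Z^2$.

\subsection{Crossings on the torus}

Let $N=100n$ with $n$ large, and write $\mathbf P_t=\Phi_{\T_N,\nu^{(t)}}$. We extend configurations periodically to $\Z^2$. In this way $\mathbf P_t$ becomes a positively associated measure with all the symmetries of $\Z^2$.

Let $|\omega|$ be the number of open edges of the torus, and let $r(\omega)\in\{0,1,2\}$ be the dimension of the subspace of $H_1$ of the torus spanned by open cycles. The cycle space of $\omega$ has dimension $|\omega|-N^2+k(\omega)$. Its null-homologous elements are the boundaries of the $2$-chains which are constant on dual clusters, and they form a space of dimension $k(\omega^*)-1$. Hence
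\[
k(\omega)=k(\omega^*)+N^2-|\omega|+r(\omega)-1 .
\]
Substituting this in \eqref{FK}, we see that $\phi_{\T_N,v}(\omega)$ is proportional to $q^{r(\omega)}\phi_{\T_N^*,q/v}(\omega^*)$, where $\T_N^*$ is the dual torus. Both measures have mass one, so
\begin{equation}\label{torusdual}
\phi_{\T_N,v}(\omega)\le q^2\,\phi_{\T^*_N,q/v}(\omega^*).
\end{equation}

Let $\mathcal H$ be the event that $[0,2n+1]\times[0,2n]$ is crossed from left to right. If $\mathcal H$ fails, then $\omega^*$ crosses a rotated copy of the same rectangle in the corresponding direction. Averaging \eqref{torusdual}, and then using that $\nu$ dominates its dual, we obtain
\[
1-\mathbf P_0(\mathcal H)\le q^2\,\Phi_{\T_N,\tilde\nu}(\mathcal H)\le q^2\,\mathbf P_0(\mathcal H).
\]
Thus $\mathbf P_0(\mathcal C(n,17n))\ge\mathbf P_0(\mathcal H)\ge1/(1+q^2)$. By \eqref{RSW},
\[
\mathbf P_0\big(\mathcal C(17n,n)\big)\ge c_1:=\psi_{17}\big(1/(1+q^2)\big)>0 .
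\]

Fix $t>0$, and let $A$ be the event that some translate of $\mathcal C(17n,n)$ occurs. Integrating Proposition~\ref{sharp} over $[0,t]$ gives
\[
1-\mathbf P_t(A)\le c_1^{-1}N^{-ct},
\]
with $c>0$ independent of $n$. If $A$ occurs, then so does the translate of $\mathcal C(16n,2n)$ by some vector of $n\Z^2$. There are $10^4$ such translates on the torus, and their complements are positively correlated. Therefore
\begin{equation}\label{long}
1-\mathbf P_t\big(\mathcal C(16n,2n)\big)\le\big(1-\mathbf P_t(A)\big)^{10^{-4}}\le Cn^{-\alpha},
\end{equation}
with $C,\alpha>0$ independent of $n$.

Call an open circuit an \emph{$n$-circuit} if it surrounds the origin and all its vertices lie in $\Lambda_{16n}\setminus\Lambda_{8n}$. Let $\mathcal A_n$ be the event that some $n$-circuit is connected to $\partial\Lambda_{32n}$. This event occurs if five rectangles are crossed in the long direction: the four rotations of $[-16n,16n]\times[12n,16n]$ about the origin, and $[0,32n]\times[-2n,2n]$. By \eqref{long} and \textbf{P2},
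\begin{equation}\label{annulus}
\Phi^\wi_{32n,\nu^{(t)}}(\mathcal A_n^c)\le5Cn^{-\alpha}\qquad\text{for all large }n .
\end{equation}

\subsection{Passage to the infinite lattice}

Fix the weights $v$ and an integer $M$, and put
\[
n_j=2^j,\qquad \varepsilon_j(v)=\phi^\wi_{32n_j,v}(\mathcal A_{n_j}^c),\qquad \phi=\phi^\wi_{32n_M,v}.
\]
For $j\le M$, let $\mathcal B_j$ be the event that some $n_j$-circuit is connected to $\partial\Lambda_{32n_M}$. Then $\phi(\mathcal B_M^c)=\varepsilon_M(v)$. We claim that
\begin{equation}\label{step}
\phi(\mathcal B_{j+1}\setminus\mathcal B_j)\le\varepsilon_j(v),\qquad j<M .
\end{equation}

On $\mathcal B_{j+1}$, let $\Gamma$ be the outermost $n_{j+1}$-circuit. It is connected to $\partial\Lambda_{32n_M}$, and it lies in $\Lambda_{32n_j}\setminus\Lambda_{16n_j}$. The event $\mathcal B_{j+1}\cap\{\Gamma=\gamma\}$ depends only on the edges on or outside $\gamma$. Given this event, the edges inside $\gamma$ have the random-cluster law with $\gamma$ wired.

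The same law is obtained from $\phi^\wi_{32n_j,v}$ by conditioning all the edges on or outside $\gamma$ to be open. By \textbf{P1}, this conditioning can only increase the probability of $\mathcal A_{n_j}$. So, with conditional probability at least $1-\varepsilon_j(v)$, some $n_j$-circuit is connected to $\gamma$ by edges inside $\gamma$. In that case $\mathcal B_j$ occurs, which proves \eqref{step}.

We now sum \eqref{step}, average over $v$, and use \eqref{annulus}. For large $j_0$, all the events $\mathcal B_j$ with $j_0\le j\le M$ occur simultaneously with averaged probability at least $1-C'2^{-\alpha j_0}$. For $M'\le M$ they imply the following local event: for each $j\in[j_0,M']$, some $n_j$-circuit is connected to $\partial\Lambda_{32n_{M'}}$. Let $M$, then $M'$, and then $j_0$ tend to infinity. We find that, $\Phi^\wi_{\nu^{(t)}}$-almost surely,
\begin{equation}\label{conclusion}
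\text{there is an infinite cluster, and there is an $n_j$-circuit for all large $j$.}
\end{equation}
By translation invariance, $\theta(\nu^{(t)})>0$.

\subsection{The dual phase}

The dual of the law $\nu^{(t)}$ is $\tilde\nu^{(-t)}$. By \textbf{P3} and \eqref{conclusion}, there is no infinite cluster under $\Phi^\fr_{\tilde\nu^{(-t)}}$ for any $t>0$. Since $\theta(\tilde\nu^{(-t)})$ is monotone in $t$, the next lemma completes the proof of Proposition~\ref{perc}. It is a variant of \cite[Theorem~2.3]{Wouts}, proved by the usual free energy argument.

\begin{Lemma}
If $\lambda$ is elliptic, then $\Phi^\fr_{\lambda^{(t)}}=\Phi^\wi_{\lambda^{(t)}}$ for almost every real $t$.
\end{Lemma}

\begin{proof}
Let $D(t)=\Phi^\wi_{\lambda^{(t)}}(\omega_e=1)-\Phi^\fr_{\lambda^{(t)}}(\omega_e=1)\ge0$. This number does not depend on $e$. Let $Z^\fr_n$ and $Z^\wi_n$ be the two partition functions on $\Lambda_n$ with weights $e^tv$. Then $q^{-8n}\le Z_n^\wi/Z_n^\fr\le1$, and
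\[
\frac{\rm d}{{\rm d}t}\log\frac{Z_n^\wi}{Z_n^\fr}
=\sum_{e}\Big(\phi^\wi_{n,e^tv}(\omega_e=1)-\phi^\fr_{n,e^tv}(\omega_e=1)\Big).
\]
There are at least $8n^2$ terms, and by \textbf{P2} each has mean at least $D(t)$. Hence $\int D(t)\,{\rm d}t\le n^{-1}\log q$ for all $n$, so $D=0$ almost everywhere. Two stochastically ordered measures with the same one-edge marginals are equal.
\end{proof}

\section{Location of the critical point}\label{sec:proof}

We first control the dependence of $b(s)$ on $s$.

\begin{Lemma}\label{lip}
For $s,s'\ge1$ we have $b(s')\le L\,b(s)$, where $L=\max(s/s',s'/s)$.
\end{Lemma}

\begin{proof}
We have
\[
|s\,\partial_sf_s(x)|=\frac{s\,|\sinh x|}{(s+\cosh x)^2}\le\frac{1+s\cosh x}{(s+\cosh x)^2}=\partial_xf_s(x),
\]
and therefore $f_{s'}(x+\log L)\ge f_s(x)$. By convexity,
\begin{equation}\label{convex}
e^{L\beta J}-1\ge L\big(e^{\beta J}-1\big),\qquad L\ge1,
\end{equation}
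that is, $X_{L\beta}\ge X_\beta+\log L$. Hence $\E f_{s'}(X_{Lb(s)})\ge\E f_s(X_{b(s)})=0$.
\end{proof}

In particular $b$ is continuous, so the two formulations of Theorem~\ref{main} are equivalent.

\begin{proof}[Proof of Theorem~\ref{main}]
For a law $\lambda$ on $[0,\infty)$, let $[\lambda]_\ell$ be its image under the nearest point projection onto $K_\ell$. For every fixed $t$, the function $m$ of $([\lambda]_\ell)^{(t)}$ converges to $m_{\lambda^{(t)}}$ uniformly on $[1,q]$ as $\ell\to\infty$. By \eqref{ident}, $F_{[\lambda]_\ell}\to F_\lambda$ uniformly on $[1,s_q]$. Write $\mu=\mu_\beta$. Since $\mu$ is not concentrated at $0$, the number $m_{\mu^{(t)}}(g)$ is strictly increasing in $t$.

Suppose that $\beta>\max_{[1,s_q]}b$. Then $F_\mu>0$ on $[1,s_q]$. Choose $t>0$ so small that $F_{\mu^{(-2t)}}>0$ on this interval, and put $\nu=[\mu^{(-2t)}]_\ell$. Since $m_{\mu^{(-t)}}<m_\mu$, for large $\ell$ we have
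\[
F_\nu>0\ \text{ on }[1,s_q],\qquad m_{\nu^{(t)}}\le m_\mu\ \text{ on }[1,q].
\]
By Corollary~\ref{crit}, $\nu$ dominates its dual. Lemma~\ref{compare} and Proposition~\ref{perc} give $\theta(\mu)\ge\theta(\nu^{(t)})>0$.

Suppose now that $0<\beta<\min_{[1,s_q]}b$. Choose $t>0$ such that $F_{\mu^{(2t)}}<0$ on $[1,s_q]$, and put $\lambda=[\mu^{(2t)}]_\ell$. For large $\ell$ we have
\[
F_{\tilde\lambda}=-F_\lambda>0\ \text{ on }[1,s_q],\qquad m_{\lambda^{(-t)}}\ge m_\mu\ \text{ on }[1,q].
\]
Proposition~\ref{perc}, applied to $\tilde\lambda$, and Lemma~\ref{compare} give $\theta(\mu)\le\theta(\lambda^{(-t)})=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
The first assertion follows from Theorem~\ref{main} and Lemma~\ref{lip}. For the second, integrate \eqref{ident} with respect to $u$. With $v=\sqrt q\,e^x$ this gives
\begin{equation}\label{Nint}
\int_0^{\frac12\log q}f_{\cosh u}(x)\,{\rm d}u=\log\frac{\sqrt q\,(1+v)}{v+q}
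=2\operatorname{artanh}\Big(\tau_q\tanh\frac x2\Big),\qquad \tau_q=\frac{\sqrt q-1}{\sqrt q+1}.
\end{equation}
Thus \eqref{Nish} says that an average of $\E f_s(X_\beta)$ over $s\in[1,s_q]$ vanishes. Hence $\beta_{\rm N}=b(s')$ for some $s'\in[1,s_q]$, and Lemma~\ref{lip} applies again.
\end{proof}

We will also need the elementary identity
\begin{equation}\label{w}
\frac{1+s}2\,f_s(x)=\frac{w}{1-\eta w^2},\qquad w=\tanh\frac x2,\quad \eta=\frac{s-1}{s+1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{two}]
At $\beta=b(s)$ the variable $\tanh(X_\beta/2)$ takes a positive value $w_1$ with probability $p$, and a negative value $-w_0$ otherwise. By \eqref{w},
\[
\frac{p\,w_1}{1-\eta w_1^2}=\frac{(1-p)\,w_0}{1-\eta w_0^2}.
\]
If $p\ge1/2$, this forces $w_1\le w_0$. With $w_0$ and $w_1$ fixed, the ratio of the left side to the right side is then nonincreasing in $\eta$. Hence $\E f_{s'}(X_{b(s)})\le0$ for $s'>s$, so $b$ is nondecreasing. If $p\le1/2$, the same argument shows that $b$ is nonincreasing. The first assertion now follows from Theorem~\ref{main}.

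If $J_0=0$, then by \eqref{ident} equation \eqref{bs} reads
\[
(2p-1)v^2-2\sqrt q\,s\,(1-p)\,v-q=0,\qquad v=e^{b(s)J_1}-1 .
\]
Its positive roots for $s=1$ and $s=s_q$ are the two sides of \eqref{dilute}.
\end{proof}

\section{Weak disorder and Nishimori's conjecture}\label{sec:weak}

When all the weights are close to $\sqrt q$, the numbers $g_e$ fill only a part of $[1,q]$. Let $d(\ell)$ be the probability that an edge is open under the wired measure on $\Z^2$ with constant weights $\sqrt q\,e^\ell$. Define $u(\ell)$ by
\[
d(\ell)=\frac1{1+e^{-\ell-u(\ell)}} .
\]

\begin{Lemma}\label{local}
Let $\nu$ be supported in $K_\ell$, and let $U>|u(\ell)|$. If $F_\nu\ge0$ on $[1,\cosh U]$, then $\nu$ dominates its dual.
\end{Lemma}

\begin{proof}
The law $\tilde\nu$ is also supported in $K_\ell$. By Lemma~\ref{compare} and \eqref{key}, it suffices to show that $g_e\in K_U$ on $\T_N$ for large $N$, whenever all the weights lie in $K_\ell$.

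By Lemma~\ref{edge}, $g_e$ is smallest when all the weights equal $v=\sqrt q\,e^\ell$. In that case $v/(v+g_e)$ is the edge density on the torus, which is at most $d(\ell)+o(1)$ as $N\to\infty$ by \textbf{P2}. Hence $g_e\ge\sqrt q\,e^{-u(\ell)}-o(1)$.

Similarly, $g_e$ is largest when all the weights equal $\sqrt q\,e^{-\ell}$. By \textbf{P2} and \textbf{P3}, the edge density is then at least $1-d(\ell)-o(1)$. Hence $g_e\le\sqrt q\,e^{u(\ell)}+o(1)$.
\end{proof}

For $1\le q\le4$ the free and wired measures coincide at $v=\sqrt q$ \cite{DST}, so $d(0)=1/2$ by \textbf{P3}. The function $d$ is right-continuous, being a decreasing limit of continuous nondecreasing functions.

For $q=2$ we have $d=\frac{v}{1+v}\cdot\frac{1+\langle\sigma_x\sigma_y\rangle}2$. By Onsager's formula for the internal energy \cite{Onsager}, the nearest neighbor correlation is $\langle\sigma_x\sigma_y\rangle=2^{-1/2}+O(\ell\log(1/\ell))$. Thus, as $\ell\downarrow0$,
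\begin{equation}\label{u}
u(\ell)=o(1)\quad\text{for }1\le q\le4,\qquad u(\ell)=O\big(\ell\log(1/\ell)\big)\quad\text{for }q=2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $S=[\beta_0/(1+\delta),\beta_0/(1-\delta)]$. We have $X_\beta\le0$ at the left endpoint of $S$ and $X_\beta\ge0$ at the right one. So $S$ contains every $b(s)$, and hence also $\beta_c$ and $\beta_{\rm N}$. For $\beta\in S$ we have $|X_\beta|\le\ell:=C\delta$, with $C$ depending only on $q$. Put $U=|u(\ell)|+\delta$, and let $b_-$ and $b_+$ be the minimum and the maximum of $b$ on $[1,\cosh U]$.

By Lemma~\ref{local}, each of the laws $\mu_{b_+}$ and $\tilde\mu_{b_-}$ dominates its dual. Proposition~\ref{perc}, \eqref{convex} and \textbf{P1} then show that $\theta(\mu_\beta)>0$ for $\beta>b_+$ and $\theta(\mu_\beta)=0$ for $\beta<b_-$. Therefore
\begin{equation}\label{narrow}
\beta_c=b(s)\qquad\text{for some }s\in[1,\cosh U].
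\end{equation}

Let $W_\beta=\tanh(X_\beta/2)$, $h(\beta)=\E W_\beta$ and $h_0=(1+\sqrt q)/(2\sqrt q)$. Then $h(b(1))=0$ and, uniformly on $S$,
\begin{equation}\label{taylor}
W_\beta=h_0\,(\beta-\beta_0+\beta_0\delta Y)+O\big(\delta^2\big),\qquad h'(\beta)=h_0+O(\delta).
\end{equation}
By \eqref{narrow} and \eqref{w}, there is an $\eta=O(U^2)$ such that
\[
h(\beta_c)=-\eta\,\E\frac{W_{\beta_c}^3}{1-\eta W_{\beta_c}^2}=O\big(U^2\delta^3\big).
\]
Hence $\beta_c-b(1)=O(U^2\delta^3)$. Together with \eqref{u}, this proves both estimates of $\beta_c-b(1)$.

By \eqref{Nint}, equation \eqref{Nish} reads $\E\operatorname{artanh}(\tau_qW_\beta)=0$. Consequently
\[
h(\beta_{\rm N})=-\tfrac13\,\tau_q^2\,\E W_{\beta_{\rm N}}^3+O\big(\delta^5\big).
\]
In particular $h(\beta_{\rm N})=O(\delta^3)$. Since $\E Y=0$, \eqref{taylor} gives $\beta_{\rm N}-\beta_0=O(\delta^2)$, and so $W_{\beta_{\rm N}}=h_0\beta_0\delta Y+O(\delta^2)$. It follows that
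\[
\beta_{\rm N}-b(1)=-\tfrac13\,(\tau_qh_0)^2\beta_0^3\,\E\big[Y^3\big]\,\delta^3+O\big(\delta^4\big).
\]
As $\tau_qh_0=(\sqrt q-1)/(2\sqrt q)$, this proves \eqref{gap}.
\end{proof}

\section{Remaining open questions}\label{sec:open}

\subsection{The slope at the percolation threshold}
For the diluted Ising model, \eqref{dilute} shows that all the limit points of $e^{-2/T_c}/(p-\frac12)$ as $p\downarrow\frac12$ lie in $[4/3,\sqrt2]$. Domany \cite{Domany} predicted the limit $2\log2=1.386\ldots$, which belongs to this interval. Our argument does not show that the limit exists.

\subsection{The value of the parameter $s$}
The proof of Lemma~\ref{compare} uses only the range of the numbers $g_e$. Information about their distribution, weighted by the influences $I_e$, should narrow the interval for $s$. A first step would be to decide whether the inequalities in \eqref{dilute} are strict for $q>1$ and $1/2<p<1$.

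\subsection{Other lattices}
On the triangular and hexagonal lattices, duality has to be combined with the star--triangle transformation. The object to be replaced in Lemma~\ref{compare} is then a random triangle instead of a random edge. It would be interesting to find an equally explicit criterion in that setting.

\end{document}
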